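\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FLs}{(-\Delta)^s}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Inverse Scattering at a Fixed Frequency for the Fractional Helmholtz Equation: Uniqueness from One Far Field Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse medium problem for $\FLs u-k^{2s}(1+q)u=0$ in $\R^n$, $n=2,3$, at one fixed wave number $k>0$ and for any order $0<s<1$. The far field pattern does not determine the scattered field outside the medium, so the usual uniqueness proofs are not available. We show that the missing information is supplied by any portion of the boundary of the medium that is nowhere real analytic. Assume that $q$ is analytic and nonzero near the boundary of its support, and merely bounded inside. If the boundary is $C^{1,\alpha}$ and nowhere analytic, as it is for a generic smooth domain, then a single far field pattern determines the support. The same pattern determines all of $q$, provided $q$ is continuous almost everywhere and known near one boundary point. This is false for $s=1$. When all incident directions are used, an arbitrarily small nowhere analytic portion of the boundary suffices, and $q$ is determined without these two provisos. We also show that such media scatter every incident wave, and that their total fields are dense in $L^2$ of interior sets. The main tool is an analyticity theorem for a nonlocal free boundary problem.
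\end{abstract}

\section{Introduction}
Inverse problems for nonlocal equations are often better behaved than their local counterparts. The reason is that a function $u$ cannot vanish on an open set together with $\FLs u$, $0<s<1$, unless it vanishes identically. Ghosh, Salo and Uhlmann \cite{GSU} used this property to recover a potential from exterior measurements, and it is shown in \cite{GRSU} that one such measurement is enough. In these results the field is observed on an open set at a finite distance. In scattering theory it is observed only at infinity.

\noindent
In this paper we consider the scattering problem
\begin{equation}\label{eq:main}
\FLs u-k^{2s}(1+q)u=0\quad\mbox{in }\R^n,\qquad u=u^{inc}+u^{scat},
\end{equation}
where $n=2,3$, the contrast $q$ is bounded and compactly supported, and $u^{scat}$ is outgoing. Zilberberg, Cakoni and Vogelius \cite{ZCV} computed the outgoing fundamental solution, identified the radiation condition, and reduced (\ref{eq:main}) to a Lippmann--Schwinger equation. It follows from their work that
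\begin{equation}\label{eq:ffp}
u^{scat}(x)=\frac{e^{ik|x|}}{|x|^{(n-1)/2}}\big(u^\infty(\hat x)+o(1)\big),\qquad \hat x=\frac{x}{|x|},\quad |x|\to\infty .
\end{equation}
The question we address is whether the far field patterns $u^\infty$ at one fixed $k$ determine $q$. Since $k$ is fixed, this is the same as asking for the potential $V=-k^{2s}q$ in the fractional Schr\"odinger equation at a fixed energy.

\noindent
For $s=1$ the answer is yes if all incident plane waves are used \cite{Nachman,Novikov,Bukhgeim}. The proofs rest on Rellich's lemma and on exponentially growing solutions, and both are lost when $s<1$. Das, Ghosh and Ma \cite{DGM} point this out and list the fixed frequency problem as open. They prove uniqueness from the data at all large wave numbers, for $n\ge3$ and $s>n/(n+1)$. At a fixed frequency, Uhlmann and Wang \cite{UW} recover the asymptotic expansion at infinity of a polyhomogeneous potential when $s=1/2$, which gives no information about a compactly supported one. Zilberberg \cite{Z} recovers the support of $q$ from all incident directions by the factorization method. To our knowledge, no earlier result determines a general contrast inside its support at a fixed frequency.

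\noindent
We prove such results for every $0<s<1$. Suppose $q$ is supported in $\overline D$, and agrees near $\partial D$ with a nonvanishing analytic function, for instance a constant. Further inside, $q$ may be large, complex and discontinuous. Within this class we obtain the following.
\begin{itemize}
\item If $\partial D$ is $C^{1,\alpha}$ and nowhere analytic, \emph{one} far field pattern determines $D$. It also determines $q$ throughout $D$, if $q$ is continuous almost everywhere and is known near one point of $\partial D$ (Theorem \ref{th:one}).
\item If $\partial D$ is Lipschitz and has an arbitrarily small portion that is $C^{1,\alpha}$ and nowhere analytic, the far field patterns for all incident directions determine $q$. Nothing has to be known in advance, and no continuity is needed inside (Theorem \ref{th:all}).
\end{itemize}
An almost everywhere continuous contrast with no structure at its boundary is also determined by one far field pattern, once a known particle with nowhere analytic boundary is placed beside it (Corollary \ref{cor:ref}). Nowhere analytic boundaries are generic in each class $C^m$, $2\le m\le\infty$. For $s=1$, one far field pattern does not determine the interior of a medium. Our results do not cover boundaries that are piecewise analytic, such as polyhedra, and for a ball the result for one pattern is false (Remark \ref{rem:sharp}).

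\noindent
The proofs connect the inverse problem with non-scattering. For $s=1$, corners always scatter \cite{BPS}, and this yields uniqueness of polygonal supports from one far field pattern \cite{HSV}. Cakoni and Vogelius \cite{CV} and Salo and Shahgholian \cite{SS} showed by free boundary methods that a non-scattering medium with analytic contrast has an analytic boundary wherever the incident field does not vanish. We take their point of view, and apply it to the difference of two total fields. When $s<1$, a change deep inside the medium produces a field that reaches the boundary through the nonlocal term. If this field is not to radiate, the boundary must solve a free boundary problem, and we prove that it is then analytic on a dense open set. The difficulty, absent for $s=1$, is that the field is itself singular at the boundary and is coupled to it by a nonlocal equation. We use a hodograph transform, as in Kinderlehrer and Nirenberg \cite{KN}, and obtain analyticity from the implicit function theorem with a translation parameter, as in \cite{Angenent,KLM}.

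\noindent
The plan of the paper is this. Section \ref{2} recalls the direct problem and two continuation principles, and puts the equation in a local form. Section \ref{3} contains the regularity theorem for the free boundary. In Section \ref{4} we deduce that a nowhere analytic boundary always scatters, prove an approximation property of the total fields, and establish the uniqueness theorems. Two lemmas on integral operators are proved in the Appendices.

\section{The Far Field Pattern and Two Continuation Principles}\label{2}
Throughout, $n\in\{2,3\}$, $0<s<1$ and $k>0$ are fixed, and $\lambda:=k^{2s}$. Analytic means real analytic. We write $L^2_c$ for the compactly supported functions in $L^2(\R^n)$, $B_r$ for the ball of radius $r$ about the origin, and $B:=B_1$.

\subsection{The direct problem}
Let $G$ and $\Phi$ be the outgoing fundamental solutions of $\FLs-\lambda$ and $-\Delta-k^2$. We use the following facts from \cite{ZCV}. The function $G$ is radial, and
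\begin{equation}\label{eq:G}
G(x)=s^{-1}k^{2-2s}\Phi(x)+o\big(|x|^{(1-n)/2}\big),\qquad |x|\to\infty .
\end{equation}
For $f\in L^2_c$ and $1/2<\delta<1$,
\begin{equation}\label{eq:lap}
G*f=\lim_{\epsilon\to0^+}\big(\FLs-\lambda-i\epsilon\big)^{-1}f\qquad\mbox{in } L^2\big((1+|x|^2)^{-\delta}dx\big).
\end{equation}
Moreover $f\mapsto G*f$ is compact on $L^2(K)$ for every compact set $K$.

\noindent
A \emph{contrast} is a compactly supported $q\in L^\infty(\R^n;\C)$. An \emph{incident field} is a function
$$u^{inc}(x)=\int_{\mathbb S^{n-1}}e^{ikx\cdot\theta}\,d\mu(\theta),$$
where $\mu$ is a complex measure. This includes plane waves and Herglotz wave functions. A \emph{total field} is a solution $u\in L^2_{loc}(\R^n)$ of the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
u=u^{inc}+\lambda\,G*(qu).
\end{equation}
We call $k$ \emph{regular} for $q$ if the homogeneous equation has only the trivial solution. By the Fredholm alternative (\ref{eq:LS}) is then uniquely solvable, and we write $u(\cdot,\theta)$ for the total field of the plane wave $e^{ikx\cdot\theta}$. Our results for one incident field hold for any solution of (\ref{eq:LS}), whether or not $k$ is regular. By (\ref{eq:G}), the expansion (\ref{eq:ffp}) holds with
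\begin{equation}\label{eq:uinf}
u^\infty(\hat x)=\gamma\int_{\R^n} e^{-ik\hat x\cdot y}q(y)u(y)\,dy ,
\end{equation}
where the constant $\gamma\ne0$ depends only on $n$, $s$ and $k$.

\subsection{Continuation from infinity and from an open set}
We call $f\in L^2_c$ \emph{non-radiating} if its Fourier transform vanishes on the sphere $|\xi|=k$. For such $f$ the field $G*f$ need not vanish anywhere. What remains of Rellich's lemma is a statement about the classical potential.

\begin{lemma}\label{lem:rellich}
If $f\in L^2_c$ is non-radiating, then $g:=-\Phi*f$ solves $(\Delta+k^2)g=f$ and vanishes in the unbounded component of $\R^n\setminus\supp f$.
\end{lemma}
\begin{proof}
The far field pattern of $g$ is a multiple of $\hat f(k\hat x)$. By Rellich's lemma \cite{CK}, $g$ vanishes outside a ball. It is analytic off $\supp f$.
\end{proof}

\noindent
The next lemma rests on \cite[Theorem 1.2]{GSU}: if $Z\in H^{r}(\R^n)$ for some $r\in\R$, and both $Z$ and $\FLs Z$ vanish in a nonempty open set, then $Z=0$. The reduction to this theorem is the one in \cite[Lemma A.1]{QXZ}.

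\begin{lemma}\label{lem:ucp}
Let $w=u^{inc}+G*f$, where $u^{inc}$ is an incident field, possibly zero, and $f\in L^2_c$. If $w$ and $f$ vanish in the same nonempty open set, then $f=0$ and $u^{inc}=0$.
\end{lemma}
\begin{proof}
Put $Z:=(-\Delta-k^2)w$. By (\ref{eq:lap}) and dominated convergence,
$$\hat Z=\sigma\hat f,\qquad \sigma(\xi):=\frac{|\xi|^2-k^2}{|\xi|^{2s}-k^{2s}} .$$
The symbol $\sigma$ is continuous, positive and $O(1+|\xi|^2)$. Hence $Z\in H^{-2}(\R^n)$, and $\FLs Z=\lambda Z+(-\Delta-k^2)f$. Both $Z$ and $\FLs Z$ vanish in the given set, so $Z=0$ and $f=0$. Then $w=u^{inc}$ is analytic, and therefore zero.
\end{proof}

\subsection{A local form of the equation}
Let $Ih:=c_{n,s}|\cdot|^{2s-n}*h$ be the Riesz potential, normalized so that $\FLs Ih=h$. If $h$ is a compactly supported distribution, then $Ih$ is analytic off $\supp h$.

\begin{definition}
Let $U$ be open and $w,h\in L^2_{loc}(U)$. We write $\FLs w\simeq h$ in $U$ if, for every ball $B'$ with closure in $U$, the function $w-I(\one_{B'}h)$ is analytic in $B'$.
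\end{definition}

\noindent
Here $\one_{B'}h$ may be replaced by any compactly supported distribution that equals $h$ in $B'$. Consequently the relation may be differentiated, as long as the derivatives of $w$ and $h$ are in $L^2_{loc}$. It also holds for the real and imaginary parts separately. For non-integer $\beta>0$, $C^\beta$ denotes the local H\"older class.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(i)] If $w=u^{inc}+G*f$ with $f\in L^2_c$, then $\FLs w\simeq\lambda w+f$ in $\R^n$.
\item[(ii)] Let $\FLs w\simeq h$ in $U$. If $h\in C^\beta$, then $w\in C^{\beta'}$ for all $\beta'<\beta+2s$. If $h=Vw$ with $V$ locally bounded, then $w\in C^{\beta'}$ for all $\beta'<2s$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By (\ref{eq:lap}), $w$ is integrable against $(1+|x|)^{-n-2s}$, and $\FLs w=\lambda w+f$ in the sense of distributions. Thus $w-I(\one_{B'}(\lambda w+f))$ has the same integrability and is annihilated by $\FLs$ in $B'$. By Weyl's lemma for $\FLs$ \cite{BB}, such a function is given in each smaller ball by Riesz's Poisson integral, and so it is analytic.

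(ii) The first claim is the H\"older estimate for $I$ \cite[Chapter V]{Stein}. For the second, $I$ maps $L^p$ to $L^r$ locally when $1/p-1/r<2s/n$. After finitely many steps $w$ is locally bounded, and $I$ maps bounded functions with compact support into $C^{\beta'}$.
\end{proof}

\noindent
In particular every total field is continuous. By Lemma \ref{lem:ucp}, it does not vanish on any open set unless $u^{inc}=0$.

\section{Regularity of a Non-Radiating Interface}\label{3}
\begin{definition}
An \emph{interface} is a triple $(U,\Sigma,\kappa)$ of the following kind. In some Cartesian coordinates $x=(x',x_n)$, $U=U'\times(a_1,a_2)$ with $U'$ an open ball. The hypersurface $\Sigma$ is the graph of a function $\phi:U'\to(a_1,a_2)$ of class $C^{1,\alpha}$ for some $\alpha>0$. The function $\kappa:U\to\C$ is analytic and has no zeros. We denote by $U^+$ and $U^-$ the open parts of $U$ above and below $\Sigma$, and by $\one_+$ the indicator function of $U^+$. The interface is \emph{nowhere analytic} if $\phi$ is analytic on no nonempty open set.
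\end{definition}

\noindent
This section is devoted to solutions $w\in L^2_{loc}(U)$, $g\in H^2_{loc}(U)$ of the system
\begin{equation}\label{eq:sys}
\FLs w\simeq\lambda(1+\one_+\kappa)w \ \mbox{ in } U,\qquad (\Delta+k^2)g=\one_+\kappa w\ \mbox{ in } U,\qquad g=0\ \mbox{ in } U^- .
\end{equation}
The equation for $g$ is overdetermined, since both Cauchy data of $g$ vanish on $\Sigma$.

\subsection{Reduction to two cases}
The first observation is that the system can be differentiated as long as $w$ vanishes on $\Sigma$. No non-vanishing assumption on $w$ is therefore needed.

\begin{lemma}\label{lem:cases}
Let $(w,g)$ solve (\ref{eq:sys}). Then one of the following holds.
\begin{itemize}
\item[(A)] $w\in C^\infty(U)$, and $w$ vanishes on $\Sigma$ with all its derivatives.
\item[(B)] There are a point $x_0\in\Sigma$, a H\"older continuous $\bw:U\to\R^d$, a real distribution $g_0$, and real-valued analytic functions $M:U\to\R^{d\times d}$ and $\ell:U\to\R^d$, such that $\ell(x_0)\cdot\bw(x_0)=1$ and
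\begin{equation}\label{eq:sysB}
\FLs\bw\simeq(\lambda+\one_+M)\bw\ \mbox{ in } U,\quad (\Delta+k^2)g_0=\one_+\,\ell\cdot\bw\ \mbox{ in } U,\quad g_0=0\ \mbox{ in }U^- .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}, $w$ is H\"older continuous. Suppose that $w\in C^\beta$ with $m<\beta<m+1$, and that the derivatives of $w$ of order at most $m$ vanish on $\Sigma$. Then $\one_+\kappa w\in C^\beta$, and Lemma \ref{lem:local} raises the exponent of $w$ by any amount less than $2s$. Repeating this finitely many times, we get $w\in C^{\beta'}$ for some $\beta'>m+1$.

By induction on $m$, either (A) holds, or there is an $m\ge0$ with the following properties: $w\in C^\beta$ for some $\beta>m$, its derivatives of order less than $m$ vanish on $\Sigma$, and $\partial^{\nu_0}w(x_0)\ne0$ for some $x_0\in\Sigma$ and $|\nu_0|=m$. In the latter case
$$\partial^\nu(\one_+\kappa w)=\one_+\partial^\nu(\kappa w),\qquad |\nu|\le m,$$
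in the sense of distributions, and $\zeta:=\partial^{\nu_0}(\kappa w)(x_0)=\kappa(x_0)\partial^{\nu_0}w(x_0)\ne0$. Let the components of $\bw$ be the real and imaginary parts of $\partial^\nu w$, $|\nu|\le m$, and let $g_0:=\Re(\zeta^{-1}\partial^{\nu_0}g)$. Differentiation of (\ref{eq:sys}) and the Leibniz rule give (\ref{eq:sysB}).
\end{proof}

\noindent
In both cases we shall magnify a small neighborhood of a point, which makes the nonlocal term small.

\begin{lemma}\label{lem:scale}
Suppose $\FLs w\simeq h$ near the origin, with $h$ bounded. For small $\rho>0$ let $\Omega=\Omega_\rho$ be an open set with $B_{3/4}\subset\Omega\subset B_2$. Then
\begin{equation}\label{eq:scale}
w(\rho\,\cdot)=F+\rho^{2s}I\big(\one_\Omega\, h(\rho\,\cdot)\big)\quad\mbox{in }\Omega,
\end{equation}
where $F=F_\rho$ is analytic in $\Omega$, and $\|\nabla F\|_{C^1(\overline{B_{2/3}})}\to0$ as $\rho\to0$.
\end{lemma}
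\begin{proof}
For a fixed small $r$ we have $w=F_0+I(\one_{B_r}h)$ with $F_0$ analytic in $B_r$. Hence (\ref{eq:scale}) holds with
$$F(x)=F_0(\rho x)+\rho^{2s}c_{n,s}\int_{B_{r/\rho}\setminus\Omega}|x-z|^{2s-n}h(\rho z)\,dz .$$
On $\overline{B_{2/3}}$ the first and second derivatives of $F$ are bounded by $C\rho+C\rho^{2s}\int_{1/2}^{r/\rho}\tau^{2s-2}d\tau$. This tends to zero because $s>0$.
\end{proof}

\noindent
We fix a radial $\eta\in C_c^\infty(B_{1/4})$ with $\eta=1$ on $B_{1/8}$, and $\chi\in C_c^\infty(B_{1/2})$ with $\chi=1$ on $B_{1/4}$. For a map $X:\overline B\to\C^n$ close to the identity in the Lipschitz norm, we define the deformed Riesz potential
\begin{equation}\label{eq:IX}
I_Xh(y):=c_{n,s}\int_B\Big(\sum_{j=1}^n\big(X_j(y)-X_j(z)\big)^2\Big)^{s-n/2}h(z)\,dz .
\end{equation}
It depends holomorphically on $X$ (Lemma \ref{lem:IX}). For real $X$, a change of variables gives
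\begin{equation}\label{eq:cov}
I\big(\one_{X(B)}h\big)\circ X=I_X\big[(h\circ X)\det DX\big].
\end{equation}

\subsection{The case of infinite order vanishing}
\begin{lemma}\label{lem:flat}
In case (A), $w$ vanishes in a neighborhood of every point of $\Sigma$.
\end{lemma}
\begin{proof}
Place the point at the origin and apply Lemma \ref{lem:scale} with $\Omega=B$. We keep the names $w$, $\kappa$, $\one_+$, $\Sigma$ for the rescaled objects. For small $t\in\C^n$ let $X_t(y):=y+\eta(y)t$. For $\omega\in C(\overline B)$ define, on $\overline{B_{1/2}}$,
$$\mathcal R(t,\omega):=F\circ X_t+\rho^{2s}\lambda\, I_{X_t}\Big[\big(1+\one_+\cdot(\kappa\circ X_t)\big)(w+\omega)\det DX_t\Big].$$
Note that $\one_+$ is not composed with $X_t$. Thus $\mathcal R$ is holomorphic in $t$. It is affine in $\omega$, with a linear part of norm $O(\rho^{2s})$. We fix $\rho$ so small that
$$\omega\mapsto\chi\big(\mathcal R(t,\omega)-\mathcal R(0,0)\big)$$
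has Lipschitz constant at most $1/2$ on $C(\overline B)$ for all small $t$. Its fixed point $\tilde\omega_t$ is bounded and holomorphic in a polydisc $|t_j|<\epsilon$.

For small real $t$ put $\omega_t:=w\circ X_t-w$, which is supported in $B_{1/4}$. If $\one_+$ were replaced by $\one_+\circ X_t$ in the definition of $\mathcal R$, then (\ref{eq:scale}) and (\ref{eq:cov}) would give $\mathcal R(t,\omega_t)=w\circ X_t$. The two indicators differ only at points within $C|t|$ of $\Sigma$. There $w\circ X_t=O(|t|^N)$ for every $N$, by (A). Hence
$$\omega_t=\chi\big(\mathcal R(t,\omega_t)-\mathcal R(0,0)\big)+O(|t|^N),\qquad\mbox{and so}\qquad \omega_t-\tilde\omega_t=O(|t|^N)$$
in $C(\overline B)$ for every $N$. For $y\in B_{1/8}$ we have $\omega_t(y)=w(y+t)-w(y)$. This function of $t$ has the same Taylor series at $t=0$ as $\tilde\omega_t(y)$. Cauchy's inequalities give $|\partial^\nu w(y)|\le C\nu!\,\epsilon^{-|\nu|}$, uniformly in $B_{1/8}$. So $w$ is analytic in $B_{1/8}$, and all its derivatives vanish at the origin.
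\end{proof}

\subsection{The non-degenerate case}
\begin{proposition}\label{prop:analytic}
In case (B), $\Sigma$ is analytic near $x_0$.
\end{proposition}
\begin{proof}
We choose coordinates so that $x_0=0$, $\phi(0)=0$ and $\nabla\phi(0)=0$, with $U^+$ above $\Sigma$.

\medskip
\noindent
\emph{Step 1. A divergence form equation.} The right hand side of the equation for $g_0$ is bounded, so $g_0\in W^{2,p}_{loc}$ for every $p<\infty$. Near the origin put
$$b(x):=\cos(kx_1),\qquad v:=b^{-1}\partial_ng_0,\qquad f:=b\,\ell\cdot\bw .$$
We have $\nabla\cdot(b^2\nabla(g_0/b))=b(\Delta+k^2)g_0=\one_+f$, and $b$ does not depend on $x_n$. Differentiation in $x_n$ gives
\begin{equation}\label{eq:weak}
\int_{U^+}\big(b^2\nabla v-fe_n\big)\cdot\nabla\varphi\,dx=0
\end{equation}
for every Lipschitz $\varphi$ supported near the origin. The test function need not vanish on $\Sigma$. The function $v$ is continuous and vanishes on $\Sigma$, and $f$ is H\"older continuous. By the boundary Schauder estimate for weak solutions \cite[Corollary 8.36]{GT}, $\nabla v$ is H\"older continuous in $U^+$ up to $\Sigma$. Then (\ref{eq:weak}) implies $(b^2\nabla v-fe_n)\cdot\nu=0$ on $\Sigma$, where $\nu$ is the normal. Since $f(0)=1$ and the tangential derivatives of $v$ vanish, $\nabla v(0)=e_n$.

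We fix $0<\alpha<\alpha_0<\min(1,2s)$ such that $\nabla\phi$, $\nabla v$ and $\bw$ are of class $C^{\alpha_0}$. We replace $v$ and $\phi$ by $\rho^{-1}v(\rho\,\cdot)$ and $\rho^{-1}\phi(\rho\,\cdot)$, and $\bw,b,\ell,M,f,\one_+$ by their compositions with $x\mapsto\rho x$, keeping the same names. This preserves (\ref{eq:weak}).

\medskip
\noindent
\emph{Step 2. The hodograph transform.} Let $B^+:=B\cap\{y_n>0\}$. For small $\rho$, the equation
$$v\big(y',\psi(y)\big)=y_n$$
defines a function $\psi$ on $\overline{B^+}$, with $\psi(y',0)=\phi(y')$ and $\|\psi-y_n\|_{C^{1,\alpha_0}(\overline{B^+})}=O(\rho^{\alpha_0})$. For $y_n<0$ put $\psi(y):=\phi(y')+y_n$. The map $X_0(y):=(y',\psi(y))$ tends to the identity in the Lipschitz norm on $\overline B$ as $\rho\to0$. It sends the upper and lower half balls into $U^+$ and $U^-$. We apply Lemma \ref{lem:scale} to $\bw$ with $\Omega:=X_0(B)$, and obtain a vector valued analytic function $F$.

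\medskip
\noindent
\emph{Step 3. A holomorphic fixed point equation.} Let $\mathcal E:=C^{1,\alpha}(\overline{B^+};\C)\times C^\alpha(\overline B;\C^d)$. For small $t\in\C^{n-1}$ and small $(p,\omega)\in\mathcal E$ define
$$X(y):=\big(y'+\eta(y)t,\ \psi(y)+p(y',|y_n|)\big),\qquad W:=\bw\circ X_0+\omega ,$$
and
\begin{align*}
\mathcal A(t,p,\omega)&:=\det DX\,(DX)^{-1}\Big[b(X)^2(DX)^{-T}e_n-b(X)\big(\ell(X)\cdot W\big)e_n\Big]&&\mbox{on }\overline{B^+},\\
\mathcal R(t,p,\omega)&:=F\circ X+\rho^{2s}I_X\Big[\big(\lambda+\one_{\{y_n>0\}}M(X)\big)W\det DX\Big]&&\mbox{on }\overline{B_{1/2}} .
\end{align*}
Here $b,\ell,M,F$ stand for their holomorphic extensions. By Lemma \ref{lem:IX}, both $\mathcal A$ and $\mathcal R$ are holomorphic with values in $C^\alpha$. Let $\mathcal S$ be the solution operator of the half space Neumann problem from Lemma \ref{lem:neumann}. We consider the equation
\begin{equation}\label{eq:fixed}
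(p,\omega)=\mathcal T(t,p,\omega):=\Big(\mathcal S\big[\chi\big(\nabla p+\mathcal A(t,p,\omega)-\mathcal A(0)\big)\big],\ \chi\big(\mathcal R(t,p,\omega)-\mathcal R(0)\big)\Big).
\end{equation}
The map $\mathcal T$ is holomorphic near the origin of $\C^{n-1}\times\mathcal E$, has values in $\mathcal E$, and satisfies $\mathcal T(0)=0$.

We compute its derivative in $(p,\omega)$ at the origin. For $t=0$, with $\Psi:=\psi+p$,
$$\mathcal A=\Big(-b^2\nabla'\Psi,\ \ b^2\,\frac{1+\nabla'\Psi\cdot\nabla'\Psi}{\partial_n\Psi}-b\,\ell(X)\cdot W\Big).$$
As $\rho\to0$ we have $\nabla\psi\to e_n$, $b\to1$ and $\nabla\ell\to0$ in $C^\alpha$, while $\bw\circ X_0$ stays bounded in $C^\alpha$. Hence $\partial_p\mathcal A(0)=-\nabla+o(1)$ as an operator from $C^{1,\alpha}$ to $C^\alpha$, and $\partial_\omega\mathcal A(0)=O(1)$. The derivative of $F\circ X$ is $o(1)$ by Lemma \ref{lem:scale}. The second term of $\mathcal R$ is $O(\rho^{2s})$ on a complex ball of radius independent of $\rho$, and so its derivative is $O(\rho^{2s})$ too. Therefore
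$$\partial_{(p,\omega)}\mathcal T(0)=\begin{pmatrix}o(1)&O(1)\\ o(1)&o(1)\end{pmatrix}\qquad\mbox{as }\rho\to0 .$$
We fix $\rho$ so small that the identity minus this operator is invertible. By the holomorphic implicit function theorem, for small $t$ equation (\ref{eq:fixed}) has exactly one solution in a neighborhood of $0\in\mathcal E$, and this solution is holomorphic in $t$.

\medskip
\noindent
\emph{Step 4. Translates solve the fixed point equation.} For small real $t$ let
$$p_t(y):=\psi\big(y'+\eta(y)t,y_n\big)-\psi(y),\qquad y\in\overline{B^+}.$$
Let $X_t$ be the map $X$ belonging to $(t,p_t)$, and put $\omega_t:=\bw\circ X_t-\bw\circ X_0$. Both $p_t$ and $\omega_t$ are supported in $\supp\eta$. They are bounded in $C^{1,\alpha_0}$ and $C^{\alpha_0}$, and tend to zero uniformly as $t\to0$. By interpolation, $(p_t,\omega_t)\to0$ in $\mathcal E$.

The map $X_t$ is bi-Lipschitz and equals $X_0$ off $\supp\eta$, so it maps $B$ onto $\Omega$. On $B^+$ it is the composition of $X_0$ with a diffeomorphism of $B^+$ that preserves $y_n$. Thus $X_t(B^+)=\Omega\cap U^+$, and $v\circ X_t=y_n$ on $B^+$. By (\ref{eq:scale}) and (\ref{eq:cov}), $\mathcal R(t,p_t,\omega_t)=\bw\circ X_t$. This gives the second component of (\ref{eq:fixed}). The substitution $x=X_t(y)$ in (\ref{eq:weak}) gives
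$$\int_{B^+}\mathcal A(t,p_t,\omega_t)\cdot\nabla\varphi\,dy=0,\qquad\varphi\in C_c^\infty(B),$$
and the same holds for $t=0$. The difference $\mathcal A(t,p_t,\omega_t)-\mathcal A(0)$ is supported in $\supp\eta$. Hence the field $Y:=\nabla p_t+\mathcal A(t,p_t,\omega_t)-\mathcal A(0)$ satisfies $Y=\chi Y$, and
$$\int_{B^+}(\nabla p_t-Y)\cdot\nabla\varphi\,dy=0,\qquad\varphi\in C_c^\infty(\R^n).$$
By Lemma \ref{lem:neumann}, $p_t=\mathcal SY$. This is the first component of (\ref{eq:fixed}).

So $(p_t,\omega_t)$ coincides with the holomorphic solution found in Step 3. In particular $p_t(0)=\psi(t,0)=\phi(t)$ is an analytic function of $t$ near $0$.
\end{proof}

\noindent
Lemmas \ref{lem:cases} and \ref{lem:flat} and Proposition \ref{prop:analytic} together give the main result of this section.

\begin{theorem}\label{th:reg}
Let $(U,\Sigma,\kappa)$ be an interface, and let $(w,g)$ solve (\ref{eq:sys}). Then either $w$ vanishes in a nonempty open subset of $U$, or $\Sigma$ is analytic near one of its points.
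\end{theorem}

\section{The Inverse Problem at a Fixed Frequency}\label{4}
\subsection{Nowhere analytic boundaries always scatter}
We say that a contrast $q$ \emph{has the interface} $(U,\Sigma,\kappa)$ if $q=\one_+\kappa$ in $U$. Given a compact set $K$, the interface is \emph{exposed relative to} $K$ if $U^-$ lies in the unbounded component of $\R^n\setminus K$. The following proposition takes the place of Rellich's lemma.

\begin{proposition}\label{prop:rigid}
Let $(U,\Sigma,\kappa)$ be a nowhere analytic interface. Let $w=u^{inc}+G*f$, where $u^{inc}$ may be zero, $f\in L^2_c$, and $f=\lambda\one_+\kappa w$ in $U$. Suppose there is a non-radiating $\tilde f\in L^2_c$ with $\tilde f=f$ in $U$, such that the interface is exposed relative to $\supp\tilde f$. Then $f=0$ and $u^{inc}=0$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:rellich} and \ref{lem:local}, the functions $w$ and $g:=-\lambda^{-1}\Phi*\tilde f$ solve (\ref{eq:sys}). By Theorem \ref{th:reg}, $w$ vanishes in a nonempty open subset of $U$. So does $f$, and Lemma \ref{lem:ucp} applies.
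\end{proof}

\noindent
Our first consequence is a fractional counterpart of the regularity theorems of \cite{CV,SS}.

\begin{theorem}\label{th:scatter}
Let $q$ have an interface $(U,\Sigma,\kappa)$ that is exposed relative to $\supp q$. If some nonzero incident field has a total field with $u^\infty=0$, then $\Sigma$ is analytic on a dense open subset.
\end{theorem}
\begin{proof}
Otherwise we may shrink $U$ so that the interface is nowhere analytic. By (\ref{eq:uinf}), Proposition \ref{prop:rigid} applies with $w=u$ and $\tilde f=f=\lambda qu$. It gives $u^{inc}=0$, a contradiction.
\end{proof}

\noindent
The second consequence is an approximation theorem. In \cite{GSU} every function is approximated by solutions driven by exterior data. Here the same is achieved with plane waves of one frequency.

\begin{theorem}\label{th:runge}
Let $k$ be regular for $q$, and let $q$ have a nowhere analytic interface $(U,\Sigma,\kappa)$. Let $E$ be a compact set disjoint from $U$, such that the interface is exposed relative to $E\cup\supp q$. Then the total fields $u(\cdot,\theta)$, $\theta\in\mathbb S^{n-1}$, span a dense subspace of $L^2(E)$.
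\end{theorem}
\begin{proof}
Let $h\in L^2(E)$, extended by zero, satisfy $\int h\,u(\cdot,\theta)\,dx=0$ for all $\theta$. Since $k$ is regular, there is a $w$ with $w=G*f$, where $f:=h+\lambda qw$. Write $u=u(\cdot,\theta)$. Using (\ref{eq:LS}) and the fact that $G$ is even, we find
$$\int f\,e^{ikx\cdot\theta}dx=\int fu\,dx-\lambda\int qu\,(G*f)\,dx=\int(f-\lambda qw)\,u\,dx=0 .$$
So $f$ is non-radiating. Proposition \ref{prop:rigid} with $\tilde f=f$ gives $f=0$. Then $w=0$ and $h=0$.
\end{proof}

\subsection{Uniqueness from one far field pattern}
In this subsection $u_1$ and $u_2$ are total fields for two contrasts $q_1$ and $q_2$, generated by the same nonzero incident field. We begin with a statement in which only a small portion of the medium is subject to any structural assumption.

\begin{theorem}\label{th:patch}
Let $q_1$ and $q_2$ have the same nowhere analytic interface, exposed relative to $\supp q_1\cup\supp q_2$. If $u_1^\infty=u_2^\infty$, then $u_1=u_2$ in $\R^n$ and $(q_1-q_2)u_1=0$. In particular $q_1=q_2$ almost everywhere on a dense open set. If $q_1$ and $q_2$ are continuous almost everywhere, then $q_1=q_2$.
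\end{theorem}
\begin{proof}
We have $w:=u_1-u_2=G*f$, where $f:=\lambda(q_1u_1-q_2u_2)$. This source is non-radiating by (\ref{eq:uinf}), and it equals $\lambda\one_+\kappa w$ in $U$. By Proposition \ref{prop:rigid}, $f=0$. Hence $w=0$ and $(q_1-q_2)u_1=0$. The set $\{u_1\ne0\}$ is open by Lemma \ref{lem:local} and dense by Lemma \ref{lem:ucp}, and $q_1=q_2$ almost everywhere on it. It follows that $q_1-q_2$ vanishes at each of its points of continuity.
\end{proof}

\noindent
The interface may belong to a separate, known object.

\begin{corollary}\label{cor:ref}
Let $P$ be a bounded domain with nowhere analytic $C^{1,\alpha}$ boundary, such that $\overline P\cap\overline{B_R}=\emptyset$ and $\R^n\setminus(\overline P\cup\overline{B_R})$ is connected. Let $c\ne0$ be a constant. Then, among the almost everywhere continuous contrasts $q$ supported in $\overline{B_R}$, one far field pattern of $q+c\one_P$ determines $q$.
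\end{corollary}

\noindent
We now let the shape be unknown as well.

\begin{definition}
Let $D$ be a nonempty bounded open set with Lipschitz boundary, such that $\R^n\setminus\overline D$ is connected. A contrast $q$ is \emph{admissible on} $D$ if $q=0$ outside $D$, and if there is a function $\kappa$, analytic and without zeros in a neighborhood $N$ of $\partial D$, such that $q=\kappa$ in $D\cap N$. No condition is imposed on $D\setminus N$.
\end{definition}

\noindent
Let $q_j$ be admissible on $D_j$, with boundary function $\kappa_j$, for $j=1,2$. Let $\mathcal O$ be the unbounded component of $\R^n\setminus(\overline{D_1}\cup\overline{D_2})$, so that $\partial\mathcal O\subset\partial D_1\cup\partial D_2$. We need two elementary facts.
\begin{itemize}
\item[(a)] If $x_0\in\partial\mathcal O\setminus\partial D_2$, then $x_0\in\partial D_1\setminus\overline{D_2}$. In a small cylinder about $x_0$ the exterior of $D_1$ is connected and meets $\mathcal O$, so it lies in $\mathcal O$. The same holds with the indices exchanged.
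\item[(b)] If $\partial\mathcal O\subset\partial D_1\cap\partial D_2$, then $\mathcal O$ is open and closed in each of the connected sets $\R^n\setminus\overline{D_j}$. It therefore equals both, and $D_1=D_2$.
\end{itemize}

\begin{theorem}\label{th:one}
Let $n=2,3$, $0<s<1$ and $k>0$. Let $q_j$ be admissible on $D_j$, where $\partial D_j$ is $C^{1,\alpha}$ and nowhere analytic, $j=1,2$. Suppose that $u_1^\infty=u_2^\infty$ for one nonzero incident field. Then $D_1=D_2$. If in addition $\kappa_1=\kappa_2$ near one boundary point, and $q_1,q_2$ are continuous almost everywhere, then $q_1=q_2$.
\end{theorem}
\begin{proof}
Suppose there is a point $x_0\in\partial\mathcal O\setminus\partial D_2$. By (a), $q_1$ has a nowhere analytic interface in a cylinder $U$ about $x_0$, with $U\cap\overline{D_2}=\emptyset$ and $U^-\subset\mathcal O$. We apply Proposition \ref{prop:rigid} with
$$w=u_1,\qquad f=\lambda q_1u_1,\qquad \tilde f=\lambda(q_1u_1-q_2u_2).$$
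It gives $u^{inc}=0$, a contradiction. By symmetry and (b), $D_1=D_2$. The last assertion is Theorem \ref{th:patch}, applied at the given boundary point.
\end{proof}

\noindent
Since $u^\infty$ is analytic on the sphere, it suffices to know it on an arbitrarily small open set of directions.

\subsection{Uniqueness from all incident directions}
With all plane waves available, the support and the boundary values of the contrast can be found first. We do this by singular solutions, a method that goes back to Isakov \cite{Isakov}.

\begin{lemma}\label{lem:boundary}
Let $q_j$ be admissible on $D_j$, and let $k$ be regular for both. If $u_1^\infty(\cdot,\theta)=u_2^\infty(\cdot,\theta)$ for all $\theta\in\mathbb S^{n-1}$, then $D_1=D_2$, and $\kappa_1=\kappa_2$ on the boundary.
\end{lemma}
\begin{proof}
Let $K:=\R^n\setminus\mathcal O$, and let $\mathcal V$ be the closed span of the plane waves $e^{ikx\cdot\theta}$ in $L^2(K)$. For $v\in\mathcal V$ let $u_j[v]\in L^2(K)$ solve $u=v+\lambda G*(q_ju)$ on $K$. By (\ref{eq:uinf}), linearity and continuity,
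\begin{equation}\label{eq:orth}
\int_K\big(q_1u_1[v]-q_2u_2[v]\big)\overline v\,dx=0,\qquad v\in\mathcal V .
\end{equation}
If $h\in L^2(K)$ annihilates $\mathcal V$, then it is non-radiating, and $\Phi*h=0$ in $\mathcal O$ by Lemma \ref{lem:rellich}. Hence $\partial_1\Phi(\cdot-y)\in\mathcal V$ for every $y\in\mathcal O$.

Let $x_0\in\partial\mathcal O$, and choose $y_m\in\mathcal O$ with $y_m\to x_0$. The set $K$ contains an open cone with vertex $x_0$, on which $\partial_1\Phi(\cdot-x_0)$ is not square integrable. By Fatou's lemma the norms of $\partial_1\Phi(\cdot-y_m)$ in $L^2(K)$ tend to infinity, while these functions stay bounded away from $x_0$. Their normalizations $v_m\in\mathcal V$ therefore tend weakly to zero, and $|v_m|^2dx$ tends to the point mass at $x_0$. By compactness, $u_j[v_m]-v_m\to0$ in $L^2(K)$. So (\ref{eq:orth}) gives
$$\int_K(q_1-q_2)|v_m|^2dx\to0 .$$
If $x_0\notin\partial D_2$, then by (a) this integral tends to $\kappa_1(x_0)\ne0$, which is impossible. By symmetry and (b), $D_1=D_2$. The integral now tends to $\kappa_1(x_0)-\kappa_2(x_0)$ for every boundary point $x_0$.
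\end{proof}

\begin{theorem}\label{th:all}
Let $n=2,3$ and $0<s<1$. Let $q_j$ be admissible on $D_j$, and let $k>0$ be regular for both. Suppose some nonempty open portion of $\partial D_1$ is $C^{1,\alpha}$ and nowhere analytic. If
$$u_1^\infty(\hat x,\theta)=u_2^\infty(\hat x,\theta)\qquad\mbox{for all }\hat x,\theta\in\mathbb S^{n-1},$$
then $q_1=q_2$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:boundary}, $D_1=D_2=:D$. In a small cylinder $U$ the two contrasts have nowhere analytic interfaces $(U,\Sigma,\kappa_1)$ and $(U,\Sigma,\kappa_2)$, and $\kappa_1-\kappa_2$ vanishes on $\Sigma$.

We claim that all derivatives of $\kappa_1-\kappa_2$ vanish on $\Sigma$. If not, consider one of least order that does not vanish identically there. Then the real or imaginary part of a derivative of one order less is an analytic function that vanishes on $\Sigma$ and has nonzero gradient at a point of $\Sigma$. By the implicit function theorem $\Sigma$ is analytic near that point, a contradiction. Thus $\kappa_1=\kappa_2$ in $U$.

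Theorem \ref{th:patch} now gives $(q_1-q_2)u_1(\cdot,\theta)=0$ for every $\theta$. The difference $q_1-q_2$ vanishes outside $E:=\overline D\setminus U$. By Theorem \ref{th:runge} the fields $u_1(\cdot,\theta)$ span a dense subspace of $L^2(E)$. Hence $q_1=q_2$.
\end{proof}

\begin{remark}
{\em Nowhere analytic boundaries are typical. In $C^m$, $2\le m\le\infty$, the functions that satisfy fixed bounds $|\partial^\nu\phi|\le A^{|\nu|+1}\nu!$ on a fixed ball form a closed set with empty interior. Countably many such sets contain all functions that are analytic somewhere, so the nowhere analytic ones are residual. An explicit smooth example in the plane is the curve $r=1+\epsilon\sum_{j\ge1}e^{-2^{j/2}}\cos(2^j\vartheta)$, which is convex for small $\epsilon>0$.}
\end{remark}

\begin{remark}\label{rem:sharp}
{\em Three features of Theorem \ref{th:one} are essential.

(i) \emph{Nonlocality.} Let $s=1$, and let $g\ne0$ be small, smooth, and supported in an interior ball where $u\ne0$. Then $u+g$ is a total field for the contrast $(k^2qu-(\Delta+k^2)g)/(k^2(u+g))$. This contrast agrees with $q$ near the boundary and produces the same far field pattern.

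(ii) \emph{Non-analyticity of the boundary.} Let $D$ be a ball about the origin, let $\mu$ be surface measure, and let $q$ be radial with $k$ regular. Then $u^\infty$ is one complex number, which depends continuously on $q$. It cannot be injective on a three-parameter family of interior perturbations.

(iii) \emph{Information on the contrast near the boundary.} Suppose $k$ is regular and $u$ has no zeros in $\overline D$. Let $g\in C_c^\infty(D)$ be small and nonzero. Put $u':=u+G*(\Delta+k^2)g$, and $q':=(\lambda qu+(\Delta+k^2)g)/(\lambda u')$ in $D$. Then $u'$ is a total field for $q'\ne q$ with the same far field pattern. Near $\partial D$ the contrast $q'$ is continuous and nonzero on $\overline D$.}
\end{remark}

\noindent
Theorem \ref{th:reg} yields analyticity only on a dense open subset of the boundary, so it does not exclude isolated corners or edges. We do not know whether a single corner can replace the nowhere analytic portion in Proposition \ref{prop:rigid}. A positive answer would bring polyhedral media within the reach of the arguments in this section. We also do not know whether the assumption $\kappa_1=\kappa_2$ can be removed from Theorem \ref{th:one}.

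\section{Appendices}
\begin{subappendices}
We prove here the two facts about integral operators that were used in Section \ref{3}.

\subsection{Deformed Riesz potentials}
Let $\mathrm{Lip}$ be the Banach space of Lipschitz maps $\overline B\to\C^n$.

\begin{lemma}\label{lem:IX}
Let $0<\alpha<\min(1,2s)$. For $\|X-\mathrm{id}\|_{\mathrm{Lip}}<1/10$, formula (\ref{eq:IX}), with the principal branch of the power, defines an operator satisfying
$$\|I_Xh\|_{C^\alpha(\overline B)}\le C\|h\|_{L^\infty(B)},$$
with $C$ independent of $X$. The map $(X,h)\mapsto I_Xh$ is holomorphic from this ball times $L^\infty(B)$ to $C^\alpha(\overline B)$. Moreover, if $a$ is holomorphic near the range of a map $X_*\in\mathrm{Lip}$, then $X\mapsto a\circ X$ is holomorphic near $X_*$ with values in $C^\alpha(\overline B)$.
\end{lemma}
\begin{proof}
We have $X(y)-X(z)=y-z+e$ with $|e|\le|y-z|/10$. The sum of squares in (\ref{eq:IX}) thus differs from $|y-z|^2$ by at most $|y-z|^2/4$. So the kernel $K_X$ is well defined, and
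\begin{align*}
|K_X(y,z)|&\le C|y-z|^{2s-n},\\
|K_X(y,z)-K_X(\tilde y,z)|&\le C|y-\tilde y|\,|y-z|^{2s-n-1}\qquad\mbox{if }|y-z|\ge2|y-\tilde y| .
\end{align*}
Put $r:=|y-\tilde y|$ and split the integral at $|y-z|=2r$. This gives
$$|I_Xh(y)-I_Xh(\tilde y)|\le C\|h\|_{L^\infty}\Big(r^{2s}+r\int_r^2\tau^{2s-2}d\tau\Big)\le C\|h\|_{L^\infty}\,r^\alpha .$$
For each fixed $y$, the value $I_Xh(y)$ is holomorphic along complex lines, by dominated convergence. A locally bounded map into $C^\alpha$ with this property is holomorphic, since Cauchy's formula bounds its Taylor coefficients in $C^\alpha$. The same criterion applies to $X\mapsto a\circ X$.
\end{proof}

\noindent
The same statement about compositions holds on any convex subset of $\overline B$. The entries of $DX$, $\det DX$ and $(DX)^{-1}$ in Section \ref{3} are holomorphic in the parameters because $L^\infty(B)$ and $C^\alpha(\overline{B^+})$ are Banach algebras.

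\subsection{The Neumann problem in a half space}
\begin{lemma}\label{lem:neumann}
Let $0<\alpha<1$. There is a bounded linear operator $\mathcal S$, from the vector fields in $C^\alpha(\overline{B^+})$ supported in $\overline{B_{1/2}}$ to $C^{1,\alpha}(\overline{B^+})$, with the following property. If $p\in C^1(\overline{B^+})$ is supported in $\overline{B_{1/2}}$, and
$$\int_{B^+}(\nabla p-Y)\cdot\nabla\varphi\,dy=0\qquad\mbox{for all }\varphi\in C_c^\infty(\R^n),$$
then $p=\mathcal SY$.
\end{lemma}
\begin{proof}
Extend $Y$ by zero to the upper half space. Then extend it to a field $\tilde Y$ on $\R^n$, reflecting $Y_1,\dots,Y_{n-1}$ evenly and $Y_n$ oddly. Let $\Gamma$ be the fundamental solution of $\Delta$, and put $\mathcal SY:=\sum_j\partial_j\Gamma*\tilde Y_j$ on $\overline{B^+}$. Each $\tilde Y_j$ has compact support and is $C^\alpha$ on each of the two closed half spaces. The second derivatives of its Newtonian potential are therefore $C^\alpha$ up to the hyperplane from either side \cite[Section 4.4]{GT}. This proves that $\mathcal S$ is bounded. If $p$ is as in the statement, its even extension $\tilde p$ has compact support and satisfies $\Delta\tilde p=\nabla\cdot\tilde Y$ in $\R^n$. Hence $\tilde p=\Gamma*(\nabla\cdot\tilde Y)$, that is, $p=\mathcal SY$.
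\end{proof}
\end{subappendices}

\end{document}
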